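# WILD RAMIFICATION, ROOT STACKS and EULER CHARACTERISTICS

Claude

*Autonomous unpublished manuscript*

## 1. The main results

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $X$ be a smooth connected projective variety of dimension $n>0$ over $k$. Let $D=D_1+\dots+D_s$ be a divisor with simple normal crossings on $X$, and set $U=X\setminus D$ and $E=\Omega^1_X(\log D)$. Our sheaves are constructible étale sheaves with coefficients in a finite field $\Lambda$ of characteristic $\ell\ne p$; for $\ell$-adic coefficients see Remark 11. We write $\chi$ for the Euler characteristic with compact supports. Recall that $(-1)^n\chi(U)=\deg c_n(E)$.

For a lisse sheaf $F$ of rank $r$ on $U$, consider the integer
$$w(F)=(-1)^n\big(\chi(U,F)-r\,\chi(U)\big).$$
By a theorem of Deligne it vanishes when $F$ is tame, see [I]. On a curve it is a sum of Swan conductors, by the Grothendieck–Ogg–Shafarevich formula, and so it is non-negative. In higher dimensions Kato and Saito [KS] express it through the degree of a zero-cycle class, but it can be negative. For instance, the Artin–Schreier sheaf of a coordinate on $\mathbb A^2$ has $w(F)=-1$. We show that this cannot happen under the following condition on the boundary.

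(N) The restriction of $E$ to each $D_i$ is nef.

This always holds for curves. For surfaces it says that $(K_X+D)\cdot D_i\ge0$ for all $i$.

**Theorem 1.** *Assume* (N). *Then every lisse sheaf $F$ of rank $r$ on $U$ satisfies*
$$(-1)^n\chi(U,F)\ \ge\ r\,(-1)^n\chi(U).$$

There are explicit formulas for $w(F)$ when the ramification of $F$ is clean, see Kato [K] and Saito [S1]. Theorem 1 makes no assumption on the ramification, the rank or the dimension.

It is a special case of a statement about perverse sheaves. A perverse sheaf $P$ on $U$ has an effective characteristic cycle $CC(P)$ in $T^*U$, see [B], [S2]. Let $\overline{CC}(P)$ be its closure in the total space of $E$, and let $(\overline{CC}(P),0)_E$ be its intersection number with the zero section. Over $\mathbb C$, the logarithmic index theorem of Wu and Zhou [WZ] says that this number is $\chi(U,P)$.

Arapura, Mese and Patel [AMP], refining earlier work of Arapura and Patel, deduce the following from that theorem. Suppose that $E$ is nef and that $Z\subset U$ is a smooth connected closed complex subvariety of dimension $e$. Then

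(P1) $\chi(Z,P)\ge r\,(-1)^e\chi(Z)\ge0$ for every perverse sheaf $P$ on $Z$ of generic rank $r$;

(P2) $(-1)^e\chi(Z')\ge d\,(-1)^e\chi(Z)$ for every finite surjective map $Z'\to Z$ of degree $d$ with $Z'$ smooth and connected.

In a remark in their introduction they leave open the case of characteristic $p$ in dimension at least two. They note that (P2) fails for the Frobenius map, that no logarithmic index theorem is available, and that wild contributions from the boundary are to be expected. The inequality $\chi(U,P)\ge0$ is known in characteristic $p$ for tori, by Gabber and Loeser [GL]. For $D=\emptyset$ and $E$ nef it follows directly from [S2] and [FL].

Our main result says that the total wild contribution is non-negative.

**Theorem 2.** *Assume* (N). *Then every perverse sheaf $P$ on $U$ satisfies*
$$\chi(U,P)\ \ge\ (\overline{CC}(P),0)_E .$$

For a smooth connected closed subvariety $Z\subset U$, put $g(Z)=(\overline{T^*_ZU},0)_E$. Thus $g(U)=(-1)^n\chi(U)$.

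**Corollary 3.** *Assume that $E$ is nef.*

*(i) If $P$ is a perverse sheaf on $U$ of generic rank $r$, then $\chi(U,P)\ge r\,(-1)^n\chi(U)\ge0$.*

*(ii) If $U'\to U$ is finite and surjective of separable degree $d$, with $U'$ smooth and connected, then $(-1)^n\chi(U')\ge d\,(-1)^n\chi(U)$.*

*(iii) If $P$ is a perverse sheaf on $Z$ of generic rank $r$, then $\chi(Z,P)\ge r\,g(Z)\ge0$.*

So for $Z=U$, the statement (P1) and the separable case of (P2) hold in every characteristic. For other subvarieties both can fail, see Example 10.

To prove Theorem 2 we approximate $E$ by the ordinary cotangent bundles of root stacks. Let $m$ be a power of $\ell$. Let $\mathcal X_m\to X$ be the smooth proper Deligne–Mumford stack obtained by extracting an $m$-th root of each $D_i$, see [C], and let $j_m:U\to\mathcal X_m$ be the inclusion. Characteristic cycles are étale local, so they are defined on $\mathcal X_m$.

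**Proposition 4.** *For every constructible complex $F$ on $U$ one has*
$$\chi(U,F)=(CC(j_{m!}F),0)_{T^*\mathcal X_m}.$$

Along the boundary, $T^*\mathcal X_m$ is nef up to an error of order $1/m$. The main point is then to bound the degrees of the cycles $CC(j_{m!}P)$ independently of $m$. We do this by reading them off from Euler characteristics of general linear sections.

Section 2 contains this bound and the proof of Proposition 4. Section 3 proves Theorems 1 and 2 and Corollary 3. Section 4 treats hyperplane arrangements, moduli of curves and the counterexample.

## 2. Conic cycles, linear sections and toric covers

Let $Y$ be a smooth projective scheme of pure dimension $n$. Let $L$ be a very ample line bundle on $Y$, put $\eta=c_1(L)$, and let $V$ be a vector bundle of rank $n$. A *conic cycle* in $V$ is an integral combination of irreducible closed conic subvarieties of dimension $n$. For such a cycle $C$, let $s(C)$ be its Segre class [F, Chapter 4], and put
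$$\gamma(C)=c(V)\cap s(C),\qquad b_i(C)=\deg\big(\eta^i\cap\gamma(C)\big),\qquad Q_C(\tau)=\sum_{i=0}^n b_i(C)\,\tau^i .$$
Then $Q_C(0)=(C,0)_V$.

Suppose that $C$ is irreducible. If $C$ lies in the zero section, then it is a component of $Y$ and $Q_C(\tau)=\deg\big(c_n(V\langle\tau\eta\rangle)\cap[C]\big)$. Here the angle brackets denote a formal twist. Otherwise the variety of lines $\mathbb P(C)$ has dimension $n-1$, and $\gamma(C)$ is the push-forward of $c(V/\mathcal O(-1))\cap[\mathbb P(C)]$. Hence
$$Q_C(\tau)=\deg\Big(c_{n-1}\big((V/\mathcal O(-1))\langle\tau\eta\rangle\big)\cap[\mathbb P(C)]\Big).$$
In both cases the twisted cycle $C\otimes L^a$ in $V\otimes L^a$ has polynomial $Q_C(\tau+a)$.

**Lemma 5.** *Let $C$ be an effective conic cycle in $V$.*

*(i) If $\tau\in\mathbb Q$ and $V\langle\tau\eta\rangle$ is nef on the image of $C$ in $Y$, then $Q_C(\tau)\ge0$.*

*(ii) Let $u:V\to V'$ be a map of bundles of rank $n$ which is an isomorphism outside a closed subset $T\subset Y$. Assume that no component of $C$ lies over $T$, and let $C'$ be the closure of $u(C|_{Y\setminus T})$ in $V'$. If $V\otimes L^a$ and $V'\otimes L^a$ are globally generated, then $Q_C(a)\le Q_{C'}(a)$.*

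Proof. We may take $C$ irreducible.

(i) By the formulas above, $Q_C(\tau)$ is the top Chern number of a nef twisted bundle. Adding a small ample class makes this bundle ample, and the twist becomes integral on a finite cover [BG]. So the claim follows from the positivity theorem of [FL], which holds in all characteristics.

(ii) After twisting we may take $a=0$. For a general section $v$ of $V$, a dimension count shows that $v^{-1}(C)$ is finite and disjoint from $T$. Put $v'=u\circ v$. Then $v'^{-1}(C')$ is the disjoint union of $v^{-1}(C)$ and a closed subscheme supported in $T$.

The first part contributes $(C,0)_V$ to $\deg v'^{\,!}[C']=(C',0)_{V'}$, because $u$ is an isomorphism near it. The second part contributes the intersection number of an effective cone in $V'$ with the zero section. This is non-negative since $V'$ is globally generated [F, Theorem 12.1]. ∎

We use the following properties of the singular support $SS(F)$ and the characteristic cycle $CC(F)$ of a constructible complex on a smooth variety $Y$. The first four are in [B] and [S2]. The last is the main theorem of Abe [A], and we need it only for Proposition 4.

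(CC1) $CC(F)$ is a conic cycle supported on $SS(F)$, which has pure dimension $\dim Y$. It is additive in distinguished triangles.

(CC2) If $F$ is perverse, then $CC(F)$ is effective. If moreover $F$ is supported on a smooth connected closed subvariety, the coefficient of the conormal bundle of this subvariety is the generic rank of $F$ on it.

(CC3) If $Y$ is projective, then $\chi(Y,F)=(CC(F),0)_{T^*Y}$.

(CC4) Let $h:Y'\to Y$ be smooth, or the inclusion of a smooth divisor properly transversal to $SS(F)$. Then $dh$ is finite on $h^*SS(F)$, and $CC(h^*F)=(-1)^{\dim Y-\dim Y'}(dh)_*h^*CC(F)$.

(CC5) Let $f:Y\to Y'$ be a proper morphism of smooth varieties, with natural maps $T^*Y\xleftarrow{\,a\,}f^*T^*Y'\xrightarrow{\,b\,}T^*Y'$. Then $CC(Rf_*F)=b_*a^!CC(F)$ in the Chow group of $b(a^{-1}SS(F))$ with $p$ inverted.

The next lemma is the sheaf version of the principle that polar degrees are computed by Euler characteristics of general linear sections. For complements of complex hypersurfaces this principle is in Dimca [D, Proposition 3].

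**Lemma 6.** *Let $G$ be a constructible complex on $Y$, and put $b_i=b_i(CC(G))$. Let $Y^{(j)}$ be the intersection of $j$ general hyperplane sections in a projective embedding given by $L$. Then $\chi(Y,G)=b_0$ and*
$$(-1)^j\chi(Y^{(j)},G)=\sum_{i=j}^n\binom{i-1}{j-1}b_i\qquad(1\le j\le n).$$

Proof. Let $Y\subset\mathbb P^N$. The hyperplanes through a given point of $Y$ with a given conormal direction there form a family of dimension $N-n$. Since $\dim\mathbb P(SS(G))\le n-1$, a general hyperplane section $h:Y^{(1)}\to Y$ is properly transversal to $SS(G)$.

A linear map which is finite on a cone preserves its Segre class, and $c(\Omega^1_{Y^{(1)}})=c(\Omega^1_Y)/(1-\eta)$. So (CC4) gives
$$h_*\gamma\big(CC(h^*G[-1])\big)=\frac{\eta}{1-\eta}\cap\gamma(CC(G)).$$
Now iterate and apply (CC3). ∎

We next construct smooth covers of $\mathcal X_m$, by a toric form of the covering trick of Bloch–Gieseker [BG] and Kawamata [Ka].

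Choose a line bundle $B$ on $X$ such that $B$ and all the $B(D_i)$ are very ample. General bases of their spaces of sections embed $X$ in $\Sigma_0=\mathbb P^{N_0}\times\dots\times\mathbb P^{N_s}$. The line bundle $\mathcal L_i=pr_i^*\mathcal O(1)\otimes pr_0^*\mathcal O(-1)$ restricts to $\mathcal O_X(D_i)$. Let $\Sigma$ be the fiber product over $\Sigma_0$ of the projective completions of the $\mathcal L_i$. It is a smooth projective toric variety. Let $M$ be its dimension, and let $S_i\subset\Sigma$ be the divisor given by the zero section of $\mathcal L_i$.

The equations of the $D_i$ lift our embedding to an embedding $X\subset\Sigma$. It misses the divisors at infinity, and $X\cap S_i=D_i$. The remaining toric divisors cut out a divisor $H$ on $X$. By Bertini's theorem $D+H$ has simple normal crossings. We can arrange that $H$ avoids any given finite set of points, or any given countable set if $k$ is uncountable.

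Let $[m]:\Sigma\to\Sigma$ be the extension of the $m$-th power map of the torus, and put
$$Y=Y_m=[m]^{-1}(X),\qquad \rho:Y\to X,\qquad \Delta_i=Y\cap S_i,\qquad \Delta=\sum_i\Delta_i .$$
In a toric chart, $Y$ is obtained from $X$ by extracting $m$-th roots of the $M$ coordinates. At each point of $X$, the coordinates that vanish are part of a regular system of parameters. Hence $Y$ is smooth, $\rho$ is finite and flat of degree $m^M$, and $\rho^*D_i=m\Delta_i$. Over $U\setminus H$, the map $\rho$ is a $\mu_m^M$-torsor. It factors through a finite flat morphism $f:Y\to\mathcal X_m$ of degree $m^M$, which is étale over $X\setminus H$.

Fix an embedding $\Sigma\subset\mathbb P^N$. From now on $L$ is the corresponding line bundle, and $A=L|_X$. Since $[m]^*L\simeq L^m$, we have $\rho^*A\simeq L^m|_Y$.

**Lemma 7.** *Fix the embedding $X\subset\Sigma$ and a constructible complex $F$ on $X$. Then $b_i(CC(\rho^*F))=O(m^{M-i})$ for $0\le i\le n$, with constants independent of $m$.*

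Proof. By Lemma 6 and descending induction on $i$, it is enough to show that $\chi(Y^{(j)},\rho^*F)=O(m^{M-j})$. Write $Y^{(j)}=Y\cap\Sigma^{(j)}$, where $\Sigma^{(j)}$ is a general linear section of $\Sigma$ of codimension $j$. This section is transversal to all torus orbits. By the projection formula,
$$\chi(Y^{(j)},\rho^*F)=\chi\big(\mathbb P^N,\,F\otimes[m]_*\Lambda_{\Sigma^{(j)}}\big).$$

In the Grothendieck group, $F$ is a combination of extensions by zero of local systems with finite monodromy. By Brauer's theorem, after enlarging $\Lambda$, these are virtual reductions of local systems in characteristic zero. Reduction preserves Euler characteristics. So we may replace $\Lambda$ by $\overline{\mathbb Q}_\ell$ and $F$ by a fixed $\overline{\mathbb Q}_\ell$-sheaf.

For a complex $K$ on $\mathbb P^N$, let $c(K)$ be the maximum over $0\le e\le N$ of the sum of the Betti numbers of its restriction to a geometric generic linear subspace of codimension $e$. Sawin's tensor product theorem [SFFK] states that $c(K\otimes K')\le c_N\,c(K)\,c(K')$, where $c_N$ depends only on $N$. It therefore suffices to prove that
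$$c\big([m]_*\overline{\mathbb Q}_{\ell,\Sigma^{(j)}}\big)=O(m^{M-j}).$$

Let $\Pi\subset\mathbb P^N$ be generic of codimension $e$. We have to bound the Betti numbers of $T=\Sigma^{(j)}\cap[m]^{-1}(\Pi)$. For every orbit $O$, the map $[m]:\Sigma^{(j)}\cap O\to\mathbb P^N$ is unramified, since $p\nmid m$. By Bertini's theorem for unramified maps [J], the $e$ equations of $T$ have independent differentials on $\Sigma^{(j)}\cap O$, and hence on $\Sigma^{(j)}$.

So $T$ is obtained from $\Sigma$ by taking successive smooth ample divisors. By the weak Lefschetz theorem and Poincaré duality, its Betti numbers outside the middle degree are bounded by those of $\Sigma$. Finally,
$$\chi(T)=\int_\Sigma c(T_\Sigma)\Big(\frac{\eta}{1+\eta}\Big)^j\Big(\frac{m\eta}{1+m\eta}\Big)^e$$
is a polynomial in $m$ of degree at most $M-j$. This bounds the middle Betti number. ∎

**Proof of Proposition 4.** Fix $m$ and write $\mathcal X=\mathcal X_m$. Both sides of the formula are additive in $F$. We use induction on the dimension of the support of $F$.

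Choose the embedding $X\subset\Sigma$ so that $H$ contains no component of the closure of this support. The induction hypothesis applies to $F|_{H\cap U}$, so we may assume that $F$ vanishes on $H$.

Put $G=f^*j_{m!}F$. The group $\mu_m^M$ is an $\ell$-group, so on $U\setminus H$ the sheaf $\rho_*\Lambda$ is an iterated extension of $m^M$ copies of $\Lambda$. Therefore $f_*G$ is an iterated extension of $m^M$ copies of $j_{m!}F$, and
$$CC(f_*G)=m^M\,CC(j_{m!}F),\qquad \chi(Y,G)=m^M\chi(U,F).$$
By (CC3) on $Y$, it remains to prove that
$$0^!CC(f_*G)=f_*\,0^!CC(G)\quad\text{in } CH_0(\mathcal X)_{\mathbb Q}.\tag{1}$$

We reduce this to schemes by the approximation method of Totaro and Edidin–Graham [EG]. In the vector bundle $\bigoplus_i\mathcal O_{\mathcal X}(D_i/m)^{\oplus(n+1)}$, let $W$ be the open set where none of the $s$ summands vanishes. The stabilizers of $W$ are trivial. Hence $W$ is open in the coarse space of this bundle, which is affine over $X$. So $W$ is a smooth quasi-projective variety.

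Let $\pi:W\to\mathcal X$ be the projection. The complement of $W$ in the bundle has codimension $n+1$, so $\pi^*$ is injective on $CH_0(\mathcal X)_{\mathbb Q}$. Put $Y_W=Y\times_{\mathcal X}W$, with projections $\pi_Y$ to $Y$ and $f_W$ to $W$.

Apply (CC5) to the finite map $f_W$ and the complex $\pi_Y^*G$, whose direct image is $\pi^*f_*G$. The singular support of $\pi_Y^*G$ lies in the subbundle $\pi_Y^*T^*Y$ of $T^*Y_W$. The map $a:f_W^*T^*W\to T^*Y_W$ induces an isomorphism between the relative cotangent bundles over $\mathcal X$ and over $Y$. Hence $a$ is transversal to this subbundle, and the inverse image of the subbundle is $\pi_Y^*f^*T^*\mathcal X$.

So the identity (CC5) holds in the rational Chow group of $\pi^*T^*\mathcal X$. By (CC4), after cancelling a common sign, it reads
$$\pi^*CC(f_*G)=\pi^*\big(b_{0*}\,a_0^!\,CC(G)\big),$$
where $T^*Y\xleftarrow{a_0}f^*T^*\mathcal X\xrightarrow{b_0}T^*\mathcal X$ are the natural maps. Intersecting with the zero section and using the injectivity of $\pi^*$ gives (1). ∎

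## 3. Proof of Theorem 2

If $D=\emptyset$ the theorem is (CC3), so let $s\ge1$. After extending the ground field we may assume that $k$ is uncountable.

The inclusion $j_m$ is affine, so $j_{m!}P$ is perverse and $CC(j_{m!}P)$ is effective. As $m$ runs through the powers of $\ell$, these cycles have countably many components in all. We choose the embedding $X\subset\Sigma$ once and for all, so that none of these components lies over $H$.

Put $V=f^*\Omega^1_{\mathcal X_m}$. There are natural maps
$$V\to\rho^*E,\qquad V\to\Omega^1_Y .$$
The first is an isomorphism outside $\Delta$, and the second outside $\rho^{-1}(H)$.

Locally, let $x_1,\dots,x_n$ be coordinates on $X$ with $D=\{x_1\cdots x_e=0\}$, and let $x_i=y_i^m$ for $i\le e$. Then $V$ is the subsheaf of $\rho^*E$ with basis
$$y_1\frac{dx_1}{x_1},\ \dots,\ y_e\frac{dx_e}{x_e},\ dx_{e+1},\ \dots,\ dx_n.\tag{2}$$

Choose an integer $t_1\ge1$ with the following two properties. The bundles $\Omega^1_X$, $\Omega^1_X(\log D_i)$ and $E$ become globally generated after tensoring with $A^{t_1}$. The line bundles $L^{t_1}(-S_i)$ on $\Sigma$ are globally generated. Put $c=st_1$ and $t_0=t_1+c$. These integers do not depend on $m$.

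**Lemma 8.** *(i) For each integer $t\ge t_0$, the bundles $V\otimes L^{mt}$, $\Omega^1_Y\otimes L^{mt}$, $\rho^*E\otimes L^{mt}$ and $\rho^*E\otimes L^{mt-c}$ are globally generated.*

*(ii) The twisted bundle $V\langle c\eta\rangle$ is nef on $\Delta$.*

Proof. (i) By (2), $V$ is a quotient of
$$\rho^*\Omega^1_X\ \oplus\ \bigoplus_i\rho^*\Omega^1_X(\log D_i)\otimes\mathcal O(-\Delta_i).$$
Since $\rho^*A\simeq L^m$, the claims for $V$ and $\rho^*E$ follow from the choice of $t_1$. The claim for $\Omega^1_Y$ holds because $\Omega^1_{\mathbb P^N}(2)$ is globally generated.

(ii) Pull everything back to a smooth connected projective curve mapping to $\Delta$. Let $\mathcal N$ be a quotient line bundle of $V$ on this curve. We must show that $\deg\mathcal N\ge-c\deg\eta$. Note that $\deg\mathcal O(\Delta_i)\le t_1\deg\eta$ for all $i$.

Let $I$ be the set of indices $i$ such that the curve maps into $\Delta_i$, and put $\Delta'=\sum_{i\notin I}\Delta_i$. On the curve, the residues give an exact sequence
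$$0\to R\to\rho^*E\to\mathcal O^{I}\to0 .$$
By (N), $\rho^*E$ is nef on the curve. So every quotient line bundle of $R$ has non-negative degree, since otherwise $\rho^*E$ would have a quotient bundle of negative degree.

By (2), there is an exact sequence
$$0\to\bigoplus_{i\in I}\mathcal O(-\Delta_i)\to V\to V_I\to0$$
with $R(-\Delta')\subset V_I\subset R$. If one of the maps $\mathcal O(-\Delta_i)\to\mathcal N$ is non-zero, then $\deg\mathcal N\ge-t_1\deg\eta$. Otherwise $\mathcal N$ is a quotient of $V_I$, and we get a non-zero map $R\to\mathcal N(\Delta')$. Then $\deg\mathcal N\ge-\deg\mathcal O(\Delta')\ge-c\deg\eta$. ∎

For a conic cycle $C$ on $Y_m$ we use the normalized polynomial
$$q_C(t)=m^{-M}Q_C(mt).$$
Consider the effective cycle $f^*CC(j_{m!}P)$ in $V$. Write it as $C_m+C_m'$, where $C'_m$ consists of the components lying over $\Delta$. By Proposition 4,
$$\chi(U,P)=q_{C_m}(0)+q_{C'_m}(0).\tag{3}$$
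We study the two terms as $m\to\infty$.

*The boundary term.* Let $F$ be the extension by zero of $P|_{U\setminus H}$ to $X$, and put $G=\rho^*F$. The map $\rho$ is étale over $U\setminus H$, and the inclusion of $\rho^{-1}(U\setminus H)$ in $Y$ is affine. So $G$ is perverse and $CC(G)$ is effective.

Over $X\setminus H$ the map $f$ is étale, so there $V\to\Omega^1_Y$ identifies $C_m+C'_m$ with $CC(G)$. By our choice of embedding, no component of $C_m+C_m'$ lies over $H$. Hence $CC(G)$ is the sum of the closure of the image of $C_m'$ and an effective cycle. Lemma 5 and Lemma 8 (i) now give
$$0\le q_{C'_m}(t)\le q_{CC(G)}(t)\qquad\text{for } t=t_0,\dots,t_0+n.$$

By Lemma 7, the coefficients of $q_{CC(G)}$ are bounded independently of $m$. So $q_{C'_m}$ is a polynomial of degree at most $n$ with bounded values at $n+1$ fixed points. By interpolation, its coefficients are bounded too.

On the other hand, Lemma 5 (i) and Lemma 8 (ii) give $q_{C'_m}(c/m)\ge0$. Therefore
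$$q_{C'_m}(0)\ge-O(1/m).\tag{4}$$

*The interior term.* Put $\Gamma=\overline{CC}(P)$, and let $Q_\Gamma$ be its polynomial on $X$ with respect to $A$. Since $\rho$ is flat of degree $m^M$ and $\rho^*A\simeq L^m$, we have $q_{\rho^*\Gamma}=Q_\Gamma$. Neither $C_m$ nor $\rho^*\Gamma$ has a component over $\Delta$, and outside $\Delta$ the map $V\to\rho^*E$ identifies them.

By (2), $\rho^*E(-\Delta)\subset V$. The line bundle $L^c(-\Delta)$ is globally generated. So it has a section whose zero set contains the image in $Y$ of no component of $C_m$. Multiplication by this section gives the first of the two maps
$$\rho^*E\otimes L^{-c}\longrightarrow V\longrightarrow\rho^*E .$$
Lemma 5 (ii) applies to both maps, and gives
$$Q_\Gamma(t-c/m)\le q_{C_m}(t)\le Q_\Gamma(t)\qquad\text{for } t=t_0,\dots,t_0+n.$$
By interpolation again, $q_{C_m}$ converges to $Q_\Gamma$ coefficient by coefficient. In particular,
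$$q_{C_m}(0)\longrightarrow Q_\Gamma(0)=(\overline{CC}(P),0)_E.\tag{5}$$

Theorem 2 follows from (3), (4) and (5) by letting $m\to\infty$. ∎

Theorem 1 is the case $P=F[n]$, for which $CC(P)$ is $r$ times the zero section.

To prove Corollary 3, assume that $E$ is nef. By Lemma 5 (i), every component of $\overline{CC}(P)$ has non-negative intersection number with the zero section. Keeping only the conormal bundle of $Z$, whose coefficient is $r$ by (CC2), we obtain (iii). Claim (i) is the case $Z=U$. Claim (ii) is (i) applied to the direct image of $\Lambda_{U'}[n]$, which is perverse of generic rank $d$. ∎

## 4. Arrangements, moduli of curves and a counterexample

Let $\mathcal M_{g,\nu}$ be the moduli stack of smooth $\nu$-pointed curves of genus $g$ over $k$, with $2g-2+\nu>0$. Call a connected variety $U$, finite and étale over $\mathcal M_{g,\nu}$, a *good level cover* if it has a smooth projective compactification with simple normal crossings boundary which is log étale over $\overline{\mathcal M}_{g,\nu}$. Examples come from the smooth compactified moduli spaces with level structure prime to $p$ of [PJ], after blowing up boundary strata if necessary.

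**Corollary 9.** *Let $U$ be either the complement of an essential hyperplane arrangement in $\mathbb P^n_k$, or a good level cover of $\mathcal M_{g,\nu}$ of dimension $n$. Then the conclusions of Corollary 3 hold for $U$. In the first case, every perverse sheaf $P$ of generic rank $r$ satisfies $\chi(U,P)\ge r\beta$, where $\beta$ is the beta invariant of the arrangement.*

Proof. For an arrangement, take the wonderful compactification [DP]. It is the closure of $U$ in a smooth toric variety and meets all torus orbits transversally. So $E$ is a quotient of a trivial bundle. Moreover $(-1)^n\chi(U)=\beta$.

For a level cover, $E$ is the pull-back of the logarithmic cotangent bundle of $\overline{\mathcal M}_{g,\nu}$. If $\nu=0$, this bundle is the direct image of the square of the relative dualizing sheaf. It is nef in all characteristics by Kollár [Ko, Theorem 4.3]. For $(g,\nu)=(0,3)$ it has rank zero, and for $(1,1)$ it is a line bundle of positive degree. Adding a marked point extends its pull-back by the cotangent line at the new point, as in [AMP, Section 5]. This line bundle is nef in all characteristics [Ke]. ∎

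**Example 10.** The statements (P1) and (P2) fail in every characteristic $p$, already for an étale cover of a smooth surface in a torus.

Choose $\lambda\in k\setminus\mathbb F_p$, and consider the following functions on the affine plane with coordinates $x,y$:
$$u_0=x,\qquad u_1=x-(y^p-y),\qquad u_2=x-(\lambda^py^p-\lambda y).$$
They satisfy $(u_0-u_2)-\lambda^p(u_0-u_1)=(\lambda^p-\lambda)y$, so they define a closed immersion $\mathbb A^2\to\mathbb A^3$. Hence $Z=\{u_0u_1u_2\ne0\}$ is a smooth closed surface in $U=\mathbb G_m^3$. For the compactification of $U$ by $\mathbb P^3$, the bundle $E$ is trivial.

Let $Z'\to Z$ be the étale cover of degree $p$ given by $z^p-z=x$. In the coordinates $y,z$, the surface $Z'$ is the complement in $\mathbb A^2$ of the $3p$ lines
$$z=a,\qquad z=y+a,\qquad z=\lambda y+a\qquad(a\in\mathbb F_p).$$
These lines have $p$ triple points, all on $y=0$, and $3(p^2-p)$ double points. Thus
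$$\chi(Z')=1-3p+2p+3(p^2-p)=(3p-1)(p-1).$$

The group $\mathbb F_p$ permutes the lines and the points freely. So $\mathbb A^2\setminus Z$ is a union of three curves isomorphic to $\mathbb A^1$, with one triple point and $3(p-1)$ double points. This gives $\chi(Z)=3(p-1)$, and therefore
$$\chi(Z')=p\,\chi(Z)-(p-1)<p\,\chi(Z).$$
So (P2) fails, and (P1) fails for the direct image of $\Lambda_{Z'}[2]$. In particular, $g(Z)$ cannot be replaced by $(-1)^{\dim Z}\chi(Z)$ in Corollary 3 (iii), although these two numbers agree over $\mathbb C$.

**Remark 11.** Theorem 1 and Corollaries 3 and 9 also hold with coefficients in $\overline{\mathbb Q}_\ell$. Indeed, a lisse or perverse $\overline{\mathbb Q}_\ell$-sheaf has a torsion-free lattice. The reduction of this lattice is again lisse or perverse, with the same generic rank and the same Euler characteristic.

The inequality in Theorem 1 is an equality for tame sheaves. The example on $\mathbb A^2$ in Section 1 shows that (N) cannot be omitted.
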